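# Giant vortices in a holographic superfluid: Splitting channels and dominant patterns at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that heating a quadruply quantized holographic vortex changes its dominant splitting pattern from 2-fold to 3-fold and then to 4-fold. I study the same bulk equations analytically, for arbitrary winding number $n$ and any temperature $0<T<T_c$. A mode with $p$-fold symmetry never grows if $p\ge 2n$. For large $n$ it never grows if $p\ge 2n-cn^{1/3}$, so the customary list $p=2,\dots,2(n-1)$ overcounts the unstable channels by an unbounded amount. On an interval of temperatures below $T_c$, the exponent $1/3$ is sharp for energetic stability. At every temperature a giant vortex has at least $cn^2$ directions of negative energy. Its $p=n$ channel grows at a rate independent of $n$ for a time proportional to $n$, whereas low channels grow no faster than $C\sqrt{p/n}$. The dominant pattern therefore has symmetry order proportional to $n$, and the low-order patterns lose at any fixed temperature once $n$ is large.

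---

*Introduction*—A superfluid vortex of winding number $n\ge2$ can lower its energy by splitting. The pattern it forms is set by a competition between channels of $p$-fold rotational symmetry. Two questions arise: which channels are unstable, and which one grows fastest?

Lan, Li, Tian, Yang and Zhang [1] answered both numerically for $n=3,4$ in the holographic superfluid [2], following work on $n=2$ [3]. For $n=4$ they found instabilities at $p=2,\dots,6$, in line with the commonly quoted range $2\le p\le2(n-1)$. The dominant channel changes from 2 to 3 at $0.35\,T_c$ and from 3 to 4 at $0.55\,T_c$. The numerical study was recently continued in [4]. I could consult only excerpts of [4], and claim no priority for what it finds at particular values of $n$.

Rigorous results concern Ginzburg–Landau theory [5–7]. Without a gauge field, the channels $p\ge2n-1$ are stable there. The number of negative directions is known for $n=2,3$ [7] and, by a conditional computer-assisted proof, for $4\le n\le8$ [8]. In trapped condensates at zero temperature, numerics give a dominant $p$ that rises very slowly, reaching 4 only at $n=70$ [9].

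In this Letter I treat all sufficiently large $n$ at every temperature in the full probe-limit model, without a gradient expansion or an expansion about $T_c$. The method combines canonical energy [10,11] with maximum-principle bounds on the vortex. The picture of a giant vortex as a core surrounded by a boundary layer is familiar [12,13], as is Airy scaling at the edge of a condensate [14]. Here the required properties are proved from the bulk equations.

*Holographic superfluid model*—I use the conventions of [1]: $L=z_h=1$, $m^2=-2$, $f=1-z^3$, $\Psi=z\Phi$ and $D=\partial-iA$. With measure $dt\,dz\,d^2x$ and $i=x,y$, the Lagrangian is

$$
\frac{|D_t\Phi|^2}{f}-f|D_z\Phi|^2-|D_i\Phi|^2-z|\Phi|^2+\frac12\Big(F_{tz}^2+\frac{F_{ti}^2}{f}-fF_{zi}^2-F_{xy}^2\Big). \tag{1}
$$

Put $\Phi=\psi(z,r)e^{in\theta}$, $V=A_t$ and $B=n-A_\theta$. Let $\Delta=\partial_r^2+r^{-1}\partial_r$ and $\mathcal L=\partial_zf\partial_z+\Delta$. The static equations are

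$$
\begin{aligned}
&H\psi=0,\qquad H\equiv-\mathcal L+z-V^2/f+B^2/r^2,\\
&(f\partial_z^2+\Delta)V=2\psi^2V,\\
&(\partial_zf\partial_z+\partial_r^2-r^{-1}\partial_r)B=2\psi^2B .
\end{aligned} \tag{2}
$$

A *vortex* is a solution on the whole plane with these properties:

- $(\psi,V,B)=(0,\mu,n)$ at $z=0$.
- The fields are regular on the axis and at the horizon.
- $\psi$, $V/f$ and $B$ are bounded, and $\psi>0$ for $z,r>0$.

The normal phase has $\psi=0$ and $V=V_0=\mu(1-z)$. Define $\kappa$ by the ground-state problem

$$
(f\psi_0')'+(V_0^2/f-z)\psi_0=\kappa^2\psi_0,\qquad \psi_0(0)=0,\quad \int_0^1\psi_0^2\,dz=1, \tag{3}
$$

with $\psi_0$ positive and regular at the horizon. The condition $T<T_c$ means $\mu>\mu_c$, or $\kappa^2>0$, and $\kappa\to0$ as $T\to T_c$.

Below, $c$, $C$ and $n_0$ are positive constants that may change from line to line. They are independent of $n$, $p$ and the choice of vortex, and are uniform on closed subintervals of $(0,T_c)$.

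*The vortex and its linear instability*—Write $\delta\Phi=\eta=(u+iv)e^{in\theta}$ and $\delta A_t=a$. Let $X$ be the spatial part of $\delta A$, and set $\xi=(\eta,X)$. Angular components of $X$ are orthonormal, and contractions of $z$ indices carry a factor $f$. Channel $p\ge0$ consists of perturbations for which $u,v,X,a$ depend on $\theta$ through $e^{\pm ip\theta}$. A pure gauge perturbation is $\mathcal Ga=(ia\Phi,\nabla a)$, with $a=0$ at $z=0,1$.

The quadratic part of (1) is

$$
M(\dot\xi-\mathcal Ga)+\Lambda(\xi,a)+2\int\frac Vf\,\mathrm{Im}(\dot{\bar\eta}\eta)-K(\xi),
$$

where

$$
\begin{aligned}
M&=\int\frac{|\eta|^2+\frac12|X|^2}{f},\qquad \Lambda=4\int\frac{V\psi ua}{f},\\
K&=\int|D\eta-iX\Phi|^2+2X\cdot\mathrm{Im}(\overline{D\Phi}\,\eta)+\Big(z-\frac{V^2}f\Big)|\eta|^2+\frac12|\mathrm{curl}\,X|^2 .
\end{aligned} \tag{4}
$$

Perturbations are source-free and have finite $M$ and $K$.

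In the gauge $a=0$, the canonical energy $E=M(\dot\xi)+K(\xi)$ is conserved. Gauss's law reads $2M(\dot\xi,\mathcal Ga)=\Lambda(\xi,a)$ for all $a$. It fixes the component of $\dot\xi$ along the gauge directions, so that

$$
E=\|\dot\xi\|^2+Q(\xi),\qquad Q(\xi)=K(\xi)+\max_a\big[\Lambda(\xi,a)-M(\mathcal Ga)\big]\ge K(\xi). \tag{5}
$$

Here $\|\xi\|^2=\min_aM(\xi-\mathcal Ga)$. Both $\|\xi\|$ and $Q$ are gauge invariant, and $Q$ is the second variation of the grand potential.

Let $\sigma_p\ge0$ be the least number such that $Q\ge-\sigma_p^2M$ in channel $p$. By (5), $\|\dot\xi\|^2\le E+\sigma_p^2\|\xi\|^2$. Every solution in that channel therefore obeys

$$
\|\xi(t)\|\le\big(\|\xi(0)\|+t\sqrt{|E|}\big)e^{\sigma_pt}. \tag{6}
$$

The same number bounds the quasi-normal modes. A normalizable mode with $\mathrm{Im}\,\omega>0$ decays like $(1-z)^{\mathrm{Im}\,\omega/3}$ at fixed $t$, so its energy is finite. That energy is both conserved and exponentially growing, and so vanishes. Hence $K=-|\omega|^2M<0$, the mode is not pure gauge, and (5) gives $|\omega|\le\sigma_p$. In particular, **$\sigma_p=0$ excludes growing quasi-normal modes.**

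Conversely, if $Q(\xi)<0$, data with $\|\dot\xi\|=0$ have $E<0$. Then $K\le E$ at all times, and (4) keeps $\int(|\eta|^2+|X|^2)$ bounded away from zero. This is instability in the sense of Hollands and Wald [10], which I call *energetic instability*.

**Theorem 1.** *Consider any vortex at $0<T<T_c$.*

*(i) For every $n\ge1$, $\sigma_p=0$ if $p\ge2n$, and*

$$
\sigma_p\le\kappa\sqrt{4-p^2/n^2}\qquad\text{if }\sqrt3\,n\le p\le2n. \tag{7}
$$

*(ii) For $n\ge n_0$, $\sigma_p=0$ whenever $p\ge2n-cn^{1/3}$.*

*(iii) For $n\ge n_0$, every channel with $|p-n|\le cn$ contains a subspace of dimension at least $cn$ on which $Q$ is negative definite.*

*(iv) There is $T_1<T_c$, independent of $n$, such that for $T_1<T<T_c$ and $n\ge n_0$ every channel with $Cn^{1/3}\le p\le2n-Cn^{1/3}$ is energetically unstable.*

For $T_1<T<T_c$, the last energetically unstable channel thus satisfies

$$
cn^{1/3}\le 2n-p_{\max}\le Cn^{1/3}. \tag{8}
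$$

Part (i) has a short proof. Put $w=u/\psi$ and $Z=\nabla(v/\psi)-X$. Integrating (4) by parts and using $H\psi=0$ gives

$$
K=\int\psi^2\Big(|\nabla w|^2+|Z|^2+\frac{4B}{r}wZ_\theta\Big)+\frac12|\mathrm{curl}\,X|^2. \tag{9}
$$

It suffices to do this for $\eta$ supported away from the axis and the boundaries, since such perturbations are dense.

The maximum principle gives $0\le V\le V_0$ and $0\le B\le n$. Completing the square in $Z_\theta$ and using $n^2-B^2\ge nA_\theta$, we get

$$
K\ge\Big\langle u,\Big(H_1-\frac{4n^2-p^2}{r^2}\Big)u\Big\rangle,\qquad H_1\equiv H+\frac{4nA_\theta}{r^2}. \tag{10}
$$

The operator $H$ is nonnegative because it annihilates the positive function $\psi$. Also $B^2+4nA_\theta\ge n^2$. Together with (3), these facts give

$$
H_1\ge0,\qquad H_1\ge n^2/r^2-\kappa^2. \tag{11}
$$

The first bound settles $p\ge2n$. If $\vartheta=4-p^2/n^2\in[0,1]$, a convex combination gives $H_1\ge\vartheta(n^2/r^2-\kappa^2)$. Then $K\ge-\vartheta\kappa^2M$, which is (7).

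The other parts are proved in the supplemental material. For (ii), the second bound in (11) is positive inside the radius $R=n/\kappa$, and the term $A_\theta$ in $H_1$ is positive outside it. The two effects overlap in a layer of width $n^{1/3}$. Parts (iii) and (iv) use perturbations inside the core, which is a large disc of supercooled normal fluid.

*Growth rates and splitting patterns*—The next theorem compares the channels.

**Theorem 2.** *For $0<T<T_c$, the normal phase has a homogeneous mode with growth rate $\gamma_0(T)>0$. For $n\ge n_0$, any vortex has the following properties.*

*(i) For all $p\ge1$,*

$$
\sigma_p^2\le\sigma_0^2+Cp/n. \tag{12}
$$

*(ii) Channel $p=n$ contains a nontrivial solution of the linearized equations with $|E|\le C\|\xi(0)\|^2$ and*

$$
\|\xi(t)\|\ge c\,e^{\gamma_0t}\|\xi(0)\|\qquad\text{for }0\le t\le cn. \tag{13}
$$

The equilibrium vortex is stable against axisymmetric perturbations, that is, $\sigma_0=0$. The supplemental material shows that such a vortex exists for every $n$ and $T$. For it, choose $\delta>0$ so small that (12) at $p=\delta n$ and (7) at $p=(2-\delta)n$ both give $\sigma_p\le\gamma_0/2$.

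**Corollary.** *For any closed temperature interval in $(0,T_c)$ there are $\delta>0$ and $n_0$ with the following property. For an equilibrium vortex with $n\ge n_0$, every channel outside*

$$
\delta n<p<(2-\delta)n \tag{14}
$$

*grows at rate at most $\gamma_0/2$. By the time $t=cn$, the amplification in channel $p=n$ exceeds the bound (6) for all these channels by a factor exponentially large in $n$.*

For $n=4$, the 2-fold and 3-fold patterns each dominate over a range of temperatures [1]. The corollary shows that as $n$ increases, every pattern of fixed order loses its dominance throughout any closed interval in $(0,T_c)$. The behavior $p\propto n$ is also quite different from the slow rise found without dissipation [9].

*Conclusion*—At any fixed temperature, the range $2\le p\le2(n-1)$ fails for giant holographic vortices by at least $cn^{1/3}$ channels. There are at least $cn^2$ negative directions, and the most amplified pattern has order proportional to $n$.

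The results have three limitations.

- Except in Theorem 1(i), they require $n\ge n_0$. I have not evaluated $n_0$, and the transition temperatures at small $n$ remain numerical results.
- The upper bounds apply directly to quasi-normal frequencies. The instability statements concern negative energy and amplification over times of order $n$, and I do not construct individual growing quasi-normal modes of the vortex.
- The core energies (S11) are lowest at $p=n$, which suggests that this channel wins within the range (14). That remains a conjecture.

All statements refer to the probe model, which neglects the backreaction that matters at low temperature.

---

## Supplemental material

### Details on the vortex configuration

#### Pointwise bounds and the normal core

The operator $\mathcal L$ is the Laplacian of the smooth Euclidean metric $f\,d\tau^2+dz^2/f+dx^2+dy^2$, acting on invariant functions. The horizon is therefore an interior locus, and standard elliptic estimates [15] apply there. The maximum principle holds for bounded functions on the infinite slab, because each operator used has a nonnegative supersolution of the form $r^2$ plus a bounded function of $z$.

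I write $g\asymp h$ for $ch\le g\le Ch$. Let $q(z)\asymp z$ be the regular solution of $(fq')'=-1$ with $q(0)=0$.

**Lemma 1.** *There is $\beta=\beta(\mu)>0$ such that, for every $n$,*

$$
c(1-z)\le V\le V_0,\qquad \psi\le\min(\mu/\sqrt2,\,Cz),\qquad \beta n\le B\le n .
$$

*Proof.* The last two equations of (2) give $0\le V\le V_0$ and $0\le B\le n$. In particular $V^2/f\le\mu^2$. Direct differentiation gives

$$
\begin{aligned}
\mathcal L\Big(\psi^2+\frac{V^2}{2f}\Big)={}&2|\nabla\psi|^2+2\Big(z+\frac{B^2}{r^2}\Big)\psi^2+\Big(V_z-\frac{f'V}{2f}\Big)^2\\
&+\frac{V_r^2}{f}+\frac{f'^2V^2}{4f^2}-\frac{f''V^2}{2f}.
\end{aligned}
$$

The terms in $\psi^2V^2$ have cancelled. Since $f''\le0$, the right side is nonnegative. Hence $\psi^2+V^2/2f$ is at most its boundary value $\mu^2/2$.

Now $-\mathcal L\psi\le\mu^3$, so $\psi\le\mu^3q$. Since $2\psi^2\le\mu^2$, comparison gives $B\ge nb(z)$, where $(fb')'=\mu^2b$, $b(0)=1$, and $b$ is regular at $z=1$. This function is positive and decreasing, so take $\beta=b(1)$.

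Likewise $V\ge V_*$, where $fV_*''=\mu^2V_*$, $V_*(0)=\mu$ and $V_*(1)=0$. The function $V_*$ is positive for $z<1$ and has a simple zero at $z=1$. ∎

From now on $n$ is large. For a small absolute constant $\lambda>0$, define

$$
r_0=\frac{\beta n}{\kappa},\qquad m(r)=\max_z\psi(z,r),\qquad U(r)=\sup_{s\ge0}e^{-\lambda|r-s|}m(s)^2 .
$$

**Lemma 2.** *We have $m\le Ce^{-cn}$ for $r\le r_0/4$, and*

$$
\begin{aligned}
&V_0-V\le CU,\quad |D\Phi|\le C&&\text{everywhere},\\
&A_\theta\le Cn(U+e^{-cn})&&\text{for }r\ge r_0/8,\\
&U+A_\theta/r^2+|D\Phi|\le Ce^{-cn}&&\text{for }r\le r_0/8 .
\end{aligned} \tag{S1}
$$

*Proof.* For $r\le r_0/2$ we have $\kappa^2\le\beta^2n^2/4r^2$. By (3) and Lemma 1, $\psi_0(z)r^{\beta n/2}$ is a positive strict supersolution of $H$ there. Since $\psi\le C\psi_0$ at $r=r_0/2$,

$$
m(r)\le C(2r/r_0)^{\beta n/2}\qquad(r\le r_0/2). \tag{S2}
$$

Fix a point $x_1$ at radius $r_1$ and set $\rho=\exp\big(\lambda\sqrt{1+|x-x_1|^2}\big)$. In two or four dimensions its Laplacian is bounded by $C\lambda\rho$.

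The difference $V_0-V$ solves

$$
-(f\partial_z^2+\Delta)(V_0-V)=2\psi^2V\le2\mu(1-z)U(r_1)\rho .
$$

For small $\lambda$, $CU(r_1)z(1-z)\rho$ is a supersolution. This bounds $V_0-V$.

Next, $\alpha=A_\theta/r^2$ solves $-(\partial_zf\partial_z+\partial_r^2+3r^{-1}\partial_r)\alpha=2\psi^2B/r^2$. The radial part is the Laplacian on $\mathbb R^4$. The barrier $q(z)\rho$ gives

$$
\alpha(z,r_1)\le Cn\sup_se^{-\lambda|r_1-s|}\,m(s)^2/s^2 .
$$

If $r_1\le r_0/8$, split this supremum, and the one defining $U$, at $s=r_0/4$. Otherwise split it at $s=r_1/2$. With (S2), this gives the stated bounds on $A_\theta$ and $U$.

Finally, $(\partial_zf\partial_z+\partial_i\partial_i)\Phi=[z-V^2/f-A_\theta(n+B)/r^2]\Phi$. The bracket is now known to be bounded uniformly in $n$. Local gradient estimates give the bounds on $D\Phi$. ∎

By (4) and (S1), $K\ge-CM$ uniformly in $n$ and $p$.

#### The edge of the core

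Set

$$
R=n/\kappa,\qquad \ell=n^{1/3},\qquad \epsilon=\lambda/6,\qquad r_a=n(\kappa^2+\epsilon^2/2)^{-1/2}.
$$

Then $R-r_a\ge cn$. Define $h=\log(\psi/\psi_0)$ and $g(r)=\exp\int_0^1\psi_0^2h\,dz$.

For $r\ge r_a/2$ the potential in $H$ is uniformly bounded. The interior and boundary Harnack inequalities give

$$
\psi(z,s)\asymp z\,g(r)\qquad\text{for }|s-r|\le1. \tag{S3}
$$

Both $A_\theta$ and $V_0-V$ are nonnegative, with sources $2\psi^2B$ and $2\psi^2V$. Compare them with the Dirichlet solutions on the window $|s-r|\le1$. Lemma 1, (S3) and Hopf's lemma give

$$
A_\theta\ge cnz\,g^2,\qquad\text{and}\qquad V_0-V\ge cg^2\ \text{ for }\tfrac14\le z\le\tfrac34 . \tag{S4}
$$

**Lemma 3.** *For every $T<T_c$,*

$$
g^2\ge c\big[\ell^{-2}+(\kappa^2-n^2/r^2)_+\big]\qquad\text{for }r\ge R-\ell. \tag{S5}
$$

*There is $T_1<T_c$ such that, for $T_1<T<T_c$,*

$$
U+nA_\theta/r^2\le C\ell^{-2}\qquad\text{for }r\le R. \tag{S6}
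$$

*Proof. Step 1: an inequality for $g$.* Let

$$
W=\frac{V_0^2-V^2}{f}-\frac{A_\theta(n+B)}{r^2}.
$$

By (S1), $W\le CU$. The equation $H\psi=0$ becomes

$$
\psi_0^{-2}\partial_z(\psi_0^2fh_z)+fh_z^2+\Delta h+h_r^2=n^2/r^2-\kappa^2+W .
$$

Average this with weight $\psi_0^2$. The first term drops out, the second is nonnegative, and the mean of $h_r^2$ is at least $(g'/g)^2$. Hence

$$
\Delta g\le(n^2/r^2-\kappa^2+CU)\,g. \tag{S7}
$$

*Step 2: $U$ is controlled by the local value of $g$.* Take $r\ge r_a+1/\epsilon$. Since $\log U$ is $\lambda$-Lipschitz, there is a constant $U_*>0$ with the following property. If $U(r)\le U_*$, the bracket in (S7) is at most $\epsilon^2$ on $[r-1/\epsilon,r+1/\epsilon]$.

On that interval $y=(\log\sqrt r g)'$ obeys $y'+y^2\le\epsilon^2$. If $|y(r)|>\epsilon\coth1$, comparison with $\epsilon\coth\epsilon(s-s_0)$ would make $y$ blow up inside the interval. So $|y(r)|<2\epsilon$, and $|g'/g|\le\lambda/2$ at $r$.

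If instead $U(r)>U_*$, then $m(s)^2\ge U_*$ for some $s$ at bounded distance from $r$. By (S3), $g(r)\ge g_*$ for a constant $g_*>0$.

Thus $\log\min(g,g_*)$ is $(\lambda/2)$-Lipschitz. As $g$ is bounded, $g(s)^2\le Cg(r)^2e^{\lambda|r-s|}$ for $r,s\ge r_a+1/\epsilon$. Therefore

$$
U(r)\le Cg(r)^2+Ce^{-\lambda(r-r_a)}. \tag{S8}
$$

*Step 3: the lower bound.* Let $I$ be an interval in $r\ge R-2\ell$. Suppose $\phi$ is positive in $I$, vanishes at its ends, has maximum 1, and satisfies

$$
(-\Delta+n^2/r^2-\kappa^2)\phi\le-\nu\phi,\qquad \nu\ge c\ell^{-2}.
$$

Take the largest $t$ with $t\phi\le g$. At the contact point $\Delta g\ge t\Delta\phi$. There (S7) and (S8) give $\nu\le Cg^2+Ce^{-cn}$. So $t^2\ge c\nu$, and $g\ge c\sqrt\nu\,\phi$ on $I$.

For $r_1\ge R+N\ell$, with $N$ a large constant, take

$$
\phi\propto r^{-1/2}\cos\frac{\pi(r-r_1)}{N\ell}\qquad\text{on }|r-r_1|\le N\ell/2 .
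$$

On this interval $-\Delta\phi\le(\pi/N\ell)^2\phi$, and $\kappa^2-n^2/r^2\ge\frac12(\kappa^2-n^2/r_1^2)$. We may therefore use $\nu=\frac14(\kappa^2-n^2/r_1^2)$, which gives (S5) at $r_1$.

For the remaining radii, take the Dirichlet ground state on $(R-2\ell,R+N'\ell)$. With $r=R+\ell x$, the operator multiplied by $\ell^2$ converges to $-\partial_x^2-2\kappa^3x$ on $(-2,N')$. For a large constant $N'>N$, its lowest eigenvalue is negative and its ground state is bounded below on $[-1,N]$. This completes (S5).

*Step 4: the upper bound.* Apart from exponentially small remainders, the constants in Lemma 1, (S1), (S3), (S4) and (S8) stay uniform as $\mu\downarrow\mu_c$. They depend only on upper and lower bounds for $\mu$ and on an upper bound for $n/r_a$.

For small $\kappa$ we have $r_0/8\ge2r_a$. On $r\ge r_0/8$, the function $G=\int_0^1\psi_0\psi\,dz\asymp g$ satisfies

$$
\Delta G-\Big(\frac{n^2}{r^2}-\kappa^2\Big)G=\int_0^1W\psi\psi_0\,dz\ge\Big(c-C\frac{n^2}{r^2}\Big)g^3-O(e^{-cn})\,g .
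$$

Here $n^2/r^2\le64\kappa^2/\beta^2$. Choose $T_1$ so that the coefficient of $g^3$ is at least $c/2$. Then $\Delta G\ge(cG^2-C\ell^{-2})G$ on $[r_0/8,R+\ell]$.

For large $C_1$, the function $S=C_1\ell/[\ell^2-(r-r_1)^2]$ obeys the reverse inequality on $|r-r_1|<\ell$. Examining the interior maximum of $G/S$ gives $G\le S$. Hence $g\le C/\ell$ on $[r_0/8+\ell,R]$. Lemma 2 and (S8) now give (S6). ∎

#### Existence of a vortex with $\sigma_0=0$

For any $n$, consider the disc $r<R_1$ with $\psi=A_\theta=0$ on its rim. Minimize

$$
\int\Big[|\nabla\psi|^2+\Big(z+\frac{B^2}{r^2}\Big)\psi^2+\frac{|\nabla A_\theta|^2}{2r^2}\Big]-\min_V\int\frac{V^2\psi^2+\frac12|\nabla V|^2}{f}
$$

over axisymmetric fields, with $V=\mu$ at $z=0$ and $V=0$ at $z=1$.

The trial function $V=\mu(1-z/d)_+$ bounds the last term by $C\mu^2d^2\int f\psi_z^2$ plus a constant. Taking $d$ small shows that the functional is coercive. The last term is continuous under $L^2$ convergence of $\psi$, so a minimizer with $\psi\ge0$ exists.

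The minimizer has $Q\ge0$ on axisymmetric perturbations. The components $v,X_z,X_r$, which were not varied, contribute only squares to (9).

The bounds $0\le V\le V_0$, $0\le B\le n$ and $\psi\le\mu/\sqrt2$ hold as in Lemma 1. So a subsequence converges locally as $R_1\to\infty$. For compactly supported $\xi$, the inequality $Q\ge0$ passes to the limit, because the maximizers $a$ are bounded and $M(\mathcal Ga)$ is weakly lower semicontinuous.

The limit cannot be the normal phase, which by (3) has negative directions at $r\gg R$. Hence $\psi>0$ by the strong maximum principle.

### Details on the splitting channels

#### Proof of Theorem 1(ii)

For $u=\psi w$ we have $\langle u,Hu\rangle\ge\int\psi^2fw_z^2$. Hardy's inequality near $z=0$ gives

$$
\int_0^1z^2w^2\,dz\le C\int_0^1(z^2fw_z^2+z^3w^2)\,dz .
$$

Apply this at each $r\ge R-\ell$, where $n^2g^2/r^2$ is bounded. With (S3)–(S5), it yields

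$$
H_1\ge c\,\frac{n^2}{r^2}\big[\ell^{-2}+(\kappa^2-n^2/r^2)_+\big]\mathbf 1_{r\ge R-\ell}. \tag{S9}
$$

For functions supported in $r\le3R$, combine (S9) with the second bound in (11), giving the latter a small fixed weight.

- On $r\le R-\ell$, we have $n^2/r^2-\kappa^2\ge\kappa\ell^{-2}n^2/r^2$.
- On $[R-\ell,3R]$, we have $n^2/r^2\ge\kappa^2/9$, so (S9) absorbs the negative part of (11).

Thus

$$
H_1\ge c\,n^{4/3}/r^2 \tag{S10}
$$

on these functions. For functions supported in $r\ge2R$, (S10) follows from (S9) alone.

Join the two regions by a partition $\chi_1^2+\chi_2^2=1$ that varies on $[2R,3R]$. Then

$$
\langle u,H_1u\rangle=\sum_j\langle\chi_ju,H_1\chi_ju\rangle-\int\sum_j\chi_j'^2u^2 .
$$

The last term is at most $C\int u^2/r^2$, so (S10) holds for all $u$ when $n$ is large. Since $4n^2-p^2\le4n(2n-p)$, (10) gives $Q\ge K\ge0$ for $2n-p\le cn^{1/3}$. ∎

#### Proof of Theorem 1(iii) and (iv)

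Take $X=0$ and $\eta=\psi_0(z)F(r)e^{i(n-p)\theta}$, with $1\le p\le2n$ and $F$ supported in $r\le r_*$.

Since $\int a^2/f\le C\int a_z^2\le CM(\mathcal Ga)$, we have $Q-K\le C\int\psi^2|\eta|^2$. Also $(n-p-A_\theta)^2\le(n-p)^2+3nA_\theta$. Equations (3), (4) and (S1) then give

$$
Q\le2\pi\int\Big[F'^2+\Big(\frac{(n-p)^2}{r^2}-\kappa^2+e_n\Big)F^2\Big]r\,dr,\qquad e_n=C\sup_{r\le r_*}\Big(U+\frac{nA_\theta}{r^2}\Big).
$$

The Dirichlet eigenvalues of the form on the right are

$$
j_{|n-p|,s}^2/r_*^2-\kappa^2+e_n,\qquad s=1,2,\dots, \tag{S11}
$$

where $j_{k,s}$ is the $s$-th positive zero of $J_k$. I use the standard bounds $j_{k,s}\le\pi(s+k/2)$ and $j_{k,1}\le k+C(1+k^{1/3})$ [16].

For (iii), take $r_*=r_0/8$. Then $e_n\le Ce^{-cn}$ and $\kappa r_*=\beta n/8$. So (S11) is negative whenever $|n-p|\le cn$ and $s\le cn$.

For (iv), take $r_*=R$. By (S6), $e_n\le Cn^{-2/3}$. So (S11) is negative for $s=1$ whenever $|n-p|\le n-Cn^{1/3}$. ∎

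### Details on the growth rates

#### Proof of Theorem 2(i)

Since $Q\ge-CM$, we may assume $p\le\beta n/2$. By rotation and reflection symmetry, take $u,X_\theta,a\propto\cos p\theta$ and $v,X_z,X_r\propto\sin p\theta$. I use the same letters for the amplitudes and drop the common angular integral. Normalize $M(\xi)=1$ and assume $Q(\xi)\le0$.

By (4) and (S1), $\int(|D\eta|^2+|\mathrm{curl}\,X|^2)\le C$. The angular part of $|D\eta|^2$ is at least $(B-p)^2(u^2+v^2)/r^2$. Hence

$$
\int(u^2+v^2)/r^2\le C/n^2. \tag{S12}
$$

Insert $\psi Z_\theta=pv/r-\psi X_\theta$ in (9). The resulting cross terms are bounded by

$$
\int\frac{2p|v|}{r}\Big(\psi|X_\theta|+\frac{2n|u|}{r}\Big)\le\frac{Cp}{n},
$$

using (S12). Write $\mathcal F$ for the field strength of $X$. Dropping nonnegative terms leaves

$$
K(\xi)\ge\int\Big[\psi^2\Big(fw_z^2+w_r^2+X_\theta^2-\frac{4B}rwX_\theta\Big)+\frac{f\mathcal F_{z\theta}^2+\mathcal F_{r\theta}^2}{2}\Big]-\frac{Cp}n .
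$$

Let $\chi(r)$ rise from 0 to 1 on $[r_0/16,r_0/8]$. Let $\tilde\xi$ be the axisymmetric perturbation whose only components are $u$ and $\tilde X_\theta=\chi X_\theta$. Then $M(\tilde\xi)\le1$, and

$$
\partial_z\tilde X_\theta=\chi\mathcal F_{z\theta}+\frac{p\chi}{r}X_z,\qquad 
\frac{\partial_r(r\tilde X_\theta)}{r}=\chi\mathcal F_{r\theta}+\frac{p\chi}{r}X_r+\chi'X_\theta .
$$

The terms without $\mathcal F$ have $L^2$ norm at most $Cp/n$. In the terms containing $\psi$, replacing $X_\theta$ by $\tilde X_\theta$ costs $O(e^{-cn})$ by (S1). Therefore $K(\xi)\ge K(\tilde\xi)-Cp/n$.

Let $\tilde a$ attain the maximum in (5) for $\tilde\xi$. It satisfies $M(\mathcal G\tilde a)+\int\tilde a^2/f\le C$. Use $a=\chi\tilde a\cos p\theta$ as a trial function for $\xi$. This raises $M(\mathcal Ga)$ by at most $Cp/n$ and changes $\Lambda$ by $O(e^{-cn})$. Thus

$$
Q(\xi)\ge Q(\tilde\xi)-Cp/n\ge-\sigma_0^2-Cp/n. \qquad∎
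$$

#### The growing mode of the normal phase

This instability is well known [2,17]. I include a proof valid at every $T<T_c$. At wave number $k$, the scalar mode solves

$$
(f\varphi')'+\big[(\omega+V_0)^2/f-z-k^2\big]\varphi=0,\qquad \varphi\sim(1-z)^{-i\omega/3}\ \text{ as }z\to1 .
$$

The frequencies are the zeros of $\varphi(0)$, which is analytic in $\omega$ for $\mathrm{Im}\,\omega>-3/2$.

For a zero in the upper half-plane, multiply the equation by $\bar\varphi$ and integrate. This gives a quadratic equation for $\omega$ with real coefficients. The product of its roots yields

$$
|\omega|^2\int|\varphi|^2/f\le(\kappa^2-k^2)\int|\varphi|^2 .
$$

So these zeros are bounded, and there are none for $k>\kappa$.

For real $\omega$, the quantity $f\,\mathrm{Im}(\bar\varphi\varphi')$ is independent of $z$ and equals $\omega$. A zero can therefore meet the real axis only at $\omega=0$. Differentiating the equation there gives

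$$
\frac{d\omega}{dk^2}=\frac{\int\varphi^2}{2\int V_0\varphi^2/f+i\varphi(1)^2}.
$$

The imaginary part is negative, so every crossing is upward as $k^2$ decreases. By (3), one occurs at $k=\kappa$. Hence at $k=0$ there is a mode $(\omega_0,\varphi)$ with $\gamma_0=\mathrm{Im}\,\omega_0>0$.

#### Proof of Theorem 2(ii)

Let $r_1=r_0/32$. Let $\chi$ be a smooth cutoff equal to 1 on $[0,1]$ and supported in $[0,2]$. On the *normal* background, evolve the data

$$
\eta_N(0)=\chi(r/r_1)\varphi(z),\qquad \dot\eta_N(0)=-i\omega_0\eta_N(0),
$$

and put $\xi_N=(\eta_N,0)$, normalized by $M(\xi_N(0))=1$. Since $\eta_N$ is independent of $\theta$, it lies in channel $p=n$ of the vortex.

Signals move in $r$ with speed at most 1. For $t\le r_1/2$, the field $\eta_N$ is therefore supported in $r<r_0/8$, and equals $e^{-i\omega_0t}\varphi$ on $r\le r_1/2$. Consequently $M(\xi_N(t))\ge ce^{2\gamma_0t}$.

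On this support, (S1) shows that the coefficients of the linearized equations on the vortex differ from the normal ones by $O(e^{-cn})$. For both backgrounds and a large constant $C_2$, the quantity

$$
\mathcal E=M(\dot\xi)+K(\xi)+C_2M(\xi)
$$

is positive, controls $\int|D\eta|^2$, and obeys $\dot{\mathcal E}\le C\mathcal E$. Hence $\xi_N$ solves the vortex equations up to a source of $M$-norm $O(e^{-cn+Ct})$.

It remains to impose Gauss's law. At $t=0$, both $M(\dot\xi_N,\mathcal Ga)$ and $\Lambda(\xi_N,a)$ are $O(e^{-cn})M(\mathcal Ga)^{1/2}$, because each contains a factor $\psi$. The constraint is therefore met by adding to $\dot\xi_N(0)$ a gauge direction of norm $O(e^{-cn})$. The evolution preserves it.

Let $\xi$ be the exact solution with these data. Its energy is bounded by a constant, and Duhamel's formula gives

$$
M(\xi-\xi_N)^{1/2}\le Ce^{-cn+Ct}.
$$

The projection of $\xi_N(t)$ on the gauge directions has relative size $O(e^{-cn})$, again because of the factor $\psi$. For $t\le c'n$ with $c'$ small, both errors are negligible, and (13) follows. ∎

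---

## References

[1] S. Lan, X. Li, Y. Tian, P. Yang and H. Zhang, *Heating up quadruply quantized vortices: Splitting patterns and dynamical transitions*, arXiv:2311.01316.

[2] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Phys. Rev. Lett. **101**, 031601 (2008).

[3] S. Lan *et al.*, J. High Energy Phys. **05**, 223 (2023).

[4] S. Lan, X. Li, J. Mo, Y. Tian, Y.-K. Yan and H. Zhang, *Splitting dynamics of multiply quantized vortices in holographic superfluid of finite temperature*, arXiv:2609.08831.

[5] Yu. N. Ovchinnikov and I. M. Sigal, *Ginzburg–Landau equation I. Static vortices*, CRM Proc. Lecture Notes **12**, 199 (1997).

[6] S. Gustafson and I. M. Sigal, *The stability of magnetic vortices*, arXiv:math/9904158.

[7] M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang, *Nondegeneracy and Morse index of Ginzburg–Landau vortices*, arXiv:2608.04976.

[8] D. Rens, *Computer-assisted Morse indices of nonmagnetic Ginzburg–Landau vortices of degrees four through eight*, arXiv:2612.04434.

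[9] P. Kuopanportti *et al.*, *Core sizes and dynamical instabilities of giant vortices in dilute Bose–Einstein condensates*, arXiv:0907.3077.

[10] S. Hollands and R. M. Wald, Commun. Math. Phys. **321**, 629 (2013).

[11] X. Li, Z.-Y. Nie and Y. Tian, *Holographic boiling and generalized thermodynamic description beyond local equilibrium*, arXiv:2003.12987.

[12] A. A. Penin and Q. Weller, *What becomes of vortices when they grow giant*, arXiv:2009.06640.

[13] G. Cuomo, Z. Komargodski and S. Zhong, *Chiral modes of giant superfluid vortices*, arXiv:2312.06095.

[14] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Ch. 15.

[17] I. Amado, M. Kaminski and K. Landsteiner, J. High Energy Phys. **05**, 021 (2009).
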